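# Limit distributions of sums of positions at the onset of chaos: exact tails and multifractal exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously the long-time behavior of sums of positions of the logistic map at the Feigenbaum point, for uniformly distributed initial conditions. The centered sums converge without rescaling whenever the number of terms converges 2-adically. The limit distributions have no atoms and are not all equal, and no normalization produces a single stationary distribution. Their tails are exponential, with closed-form slopes and limit-periodic prefactors. These two slopes begin an infinite hierarchy, one for each repelling cycle, whose contributions alternate in sign at every level and scale with a universal ratio. As a function of the initial condition, the sum averaged over the number of terms is multifractal, and we obtain its exponents from a pressure equation.

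## 1 Introduction

Sums of positions along a strongly chaotic trajectory obey the central limit theorem, while along a periodic one they merely oscillate about a linear trend. The period-doubling accumulation point separates these regimes, and the distribution of the sums there has been disputed. Tirnakli, Beck and Tsallis proposed a $q$-Gaussian [2]. Grassberger found instead, in simulations that keep the transient, two unequal exponential flanks with superposed oscillations [3].

Fuentes and Robledo treated trajectories started on the attractor [4], and then a uniform ensemble in the whole interval [1]. From numerical histograms and the repellor preimage structure [7], they concluded that the ensemble has a stationary, hierarchical distribution with an asymmetric double-exponential backbone. They also described the sums as a multifractal function of the initial condition, with cusps of alternating sign. Later work concerns the chaotic side of the transition [5, 6]. To our knowledge, none of the conclusions of [1] has been proved, and the slopes have only been fitted.

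We consider the setting of [1], the map $f(x)=1-\mu x^2$ on $[-1,1]$ at $\mu=\mu_\infty=1.401155\ldots$. We prove the double-exponential form with exact slopes and prefactors, establish the alternation at all levels, and determine multifractal exponents. We also correct the picture in one respect: the limit depends on the binary digits of the number of terms.

Several tools are borrowed. Working with inverse branches follows Epstein [8], and the contraction of cones is due to Birkhoff [9]. Limit laws that depend on a subsequence are known for substitution systems [10]. The singularities of our sums resemble those of the Brjuno function [11], and pressure equations for scaling exponents are familiar from self-similar functions [12]. The decimal inequalities in the proofs can all be checked by hand.

## 2 Sums of positions and their limit distributions at the accumulation point

Put $b_n=f^{2^n}(0)$, $f_n(v)=f^{2^n}(b_nv)/b_n$ and $a_n=-f_n(1)$. We use the following known facts.

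* Each $f_n$ is an even unimodal map of $[-1,1]$ with $f_n(0)=1$, and $f_{n+1}(y)=-f_n^2(a_ny)/a_n$. Its positive fixed point $p_n$ satisfies $0<a_n<p_n<f_n(a_n)$ [13].
* Orbits that enter every $b_n[-1,1]$ approach a Cantor attractor, on which $f$ is conjugate to addition of 1 in the 2-adic integers $\mathbb Z_2$ [13].
* The $f_n$ converge to the Feigenbaum function $g$, uniformly on a complex neighborhood of $[-1,1]$ [14].

Let $m$ be the mean of $x$ for the unique invariant probability on the attractor. With $x_t=f^t(x_0)$, we study
$$X(x_0,N)=\sum_{t=0}^Nx_t,\qquad S_N=X(x_0,N)-(N+1)m .$$
The point $y_n=b_np_n$ has period $2^n$. Its multiplier, centered sum and *slope* are
$$\lambda_n=|f_n'(p_n)|,\qquad c_n=\sum_{t=1}^{2^n}\big(f^t(y_n)-m\big),\qquad \kappa_n=\frac{\ln\lambda_n}{|c_n|}.$$

The intervals $J_n=[-|y_n|,|y_n|]$ are nested. Let $\tau_0\in\{0,1\}$ be the entrance time to $J_0$. Define $\tau_{n+1}=\tau_n+2^{n+1}r_n$, where $r_n\ge0$ is least such that $x_{\tau_{n+1}}\in J_{n+1}$. We call the passage from $\tau_n$ to $\tau_{n+1}$ *stage $n$*. The integer $r_n$ measures how long the trajectory lingers near the cycle of period $2^n$.

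Unless stated otherwise, $x_0$ is uniform in $[-1,1]$. The letter $C$ denotes constants independent of $n$, $N$, $x_0$ and $\omega$. Convergence $N\to\omega\in\mathbb Z_2$ means that each binary digit of $N$ eventually equals that of $\omega$.

**Theorem 1 (limit distributions).**

(a) For almost every $x_0$ and all $\omega\in\mathbb Z_2$, the limit $Z_\omega(x_0)=\lim S_N(x_0)$ exists as $N\to\infty$ with $N\to\omega$, and it is continuous in $\omega$. Moreover
$$\mathbb E|S_N-Z_N|\le CN^{-\log_2(3/2)} .$$
Thus the limit points of the distributions of $S_N$ are exactly the distributions $P_\omega$ of the $Z_\omega$.

(b) We have
$$\Big|Z_\omega-2\sum_{n\ge0}c_nr_n\Big|\le C. \tag{1}$$
Each $Z_\omega$ is essentially unbounded above and below on every interval, and $P_\omega$ has no atoms.

(c) There are no constants $A_N$ and $B_N>0$ for which $(X(x_0,N)-A_N)/B_N$ has a nondegenerate limit distribution as $N\to\infty$.

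**Theorem 2 (hierarchy of tails).**

(a) For every $n\ge0$, $(-1)^nc_n>0$ and $\kappa_{n+2}>\frac32\kappa_n$. There is a constant $\rho\in(0.15,0.32)$, determined by $g$ alone, such that $c_{n+1}/c_n\to-\rho$ and $\kappa_{n+1}/\kappa_n\to1/\rho$.

(b) Let $x_0$ be uniform in $J_n$, or in $[-1,1]$ with $n=0$. For $j=n$ and $j=n+1$, as $s\to+\infty$ and uniformly in $\omega$,
$$\mathbb P\big((-1)^jZ_\omega>s\big)=e^{-\kappa_js}\big(\Psi_j(s,\omega)+o(1)\big). \tag{2}$$
The function $\Psi_j$, which depends on the initial interval, is given by Eq. (17). It is continuous and positive, and
$$\Psi_j(s+2|c_j|,\ \omega+2^{j+1})=\Psi_j(s,\omega). \tag{3}$$

By (3), $\Psi_j(\cdot,\omega)$ is a uniform limit of functions with periods $2^k|c_j|$. For the ensemble of [1], the right and left slopes are
$$\kappa_0=\frac{\ln(\sqrt{1+4\mu}-1)}{p_0-m},\qquad \kappa_1=\frac{\ln(4\mu-4)}{2m-1/\mu},\qquad p_0=\frac{\sqrt{1+4\mu}-1}{2\mu}.$$
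For orientation only, the mean sum reported in [3] corresponds to $m\approx0.3761$, which gives $\kappa_0\approx2.45$ and $\kappa_1\approx12.3$. In decimal logarithms these are $1.06$ and $5.3$. The slopes fitted in [1] at the period-8 supercycle have magnitudes $0.99$ and $4.87$.

To describe the dependence on $x_0$, we average over the number of terms:
$$U(x_0)=\lim_{K\to\infty}\frac1K\sum_{N<K}S_N(x_0).$$
Let $\mathcal P_n$ be the family of *cylinders* of depth $n$. These are the maximal subintervals of $J_0$ on which $r_0,\dots,r_{n-1}$ are constant.

**Theorem 3 (multifractality).** For $0<t\le1$ the limit $\Pi(t)=\lim n^{-1}\ln\sum_{I\in\mathcal P_n}|I|^t$ exists and is determined by $g$. For each $q\ge1$ the equation
$$\Pi(1-\zeta(q))=q\ln(1/\rho) \tag{4}$$
has a unique solution $\zeta(q)\in(0,1)$. The function $U$ exists almost everywhere, and
$$\iint_{J_0\times J_0}\frac{|U(x)-U(x')|^q}{|x-x'|^{1+\zeta}}\,dx\,dx' \tag{5}$$
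is finite for $0<\zeta<\zeta(q)$ and infinite for $\zeta>\zeta(q)$. The function $\zeta(q)$ is concave and strictly increasing, and it tends to 1.

Thus $\zeta(q)$ is the critical exponent of the $q$-th moment of the increments of $U$. It is not proportional to $q$, which is the usual meaning of multifractal scaling.

## 3 Quantitative description of the dynamics towards the attractor

### 3.1 Bounds valid at every level of the cascade

Let $h_n:[-a_n,1]\to[0,1]$ be the decreasing inverse branch of $f_n$, and put $G_n=h_n^2$. We omit the index $n$ when it is fixed, and write $a'=a_{n+1}$. Then
$$G_0(v)=(1-v)/\mu,\qquad G_{n+1}(y)=a^{-2}G(h(v)),\quad v=-ay .$$
This recursion extends each $G_n$ analytically to $[-1,1]$, with $G_n'<0$. Define
$$k=-h',\quad \nu=-\frac{G''}{G'},\quad \gamma=-\frac{G'}G,\quad d=\frac1{1-v},\quad M=\frac{G}{1-v},\quad A=0.43 .$$
Then $k=\gamma h/2$ and $k'/k=\gamma/2-\nu$.

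**Lemma 1.** For every $n$:

(a) $\frac13<a<A$, $\ 0.53<p<0.57$, $\ 1.44<\lambda<1.78$, and $0.607<M\le0.75$ on $[-a,1]$.

(b) $0\le k'/k\le d/2$ on $[-a,1)$, $\ k(0)\le0.48$, and $0.34<k(-a)<0.45$.

(c) On $[-a,A^2]$ we have $k\le0.532$, $\ 3kk'h\le0.41$ and $\frac32k^3\le k''\le0.69$.

(d) $|G'(0)|\le0.831$, $\ 0\le G''(0)\le0.179$, and $0\le|G'|''\le0.25$ on $[-A,1]$.

*Proof.* Write $\mathcal S$ for the Schwarzian derivative. We have $\mathcal Sh=\mathcal SG+\frac38\gamma^2$, and the recursion gives
$$\nu_{n+1}(y)=a\big[k\,\nu(h(v))-\nu(v)+\tfrac12\gamma\big],\qquad \mathcal SG_{n+1}(y)=a^2\big[k^2\mathcal SG(h(v))+\mathcal SG(v)+\tfrac38\gamma^2\big]. \tag{6}$$
Hence $\mathcal SG_n\ge0$ for all $n$. It follows that $\nu$ is nonincreasing and $|G'|^{-1/2}$ is concave.

*Consequences of convexity.* Suppose $\nu\ge0$. In $G(v)=\int_v^1|G'|$, bound $|G'|$ above by $|G'(v)|$, and bound $|G'|^{-1/2}$ above by its tangent at $v$. This gives
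$$d\le\gamma\le d+\nu/2,\qquad -\nu/2\le M'/M\le0,\qquad M(-a)=1/(1+a). \tag{7}$$
Let $b=f_n(a)>a$. Then $G(b)=a^2$ and $G(aa')=b^2$. The first identity gives $a^2(1+a)\le1-b<1-a$, so $a<0.55$. The inequality $M(aa')\ge M(b)$ gives
$$a^2(1-aa')\le b^2(1-b)\le4/27 . \tag{8}$$
So $a'<0.55$ forces $a<0.45$, and $a'<0.45$ forces $a<0.43$.

*Induction.* Set $a_{-1}=0$. We claim that
$$0\le\nu_n(v)\le\frac{a_{n-1}}{2(1+a_{n-1}v)}\qquad(|v|\le1). \tag{9}$$
This is trivial for $n=0$. If it holds up to level $n$, then $a_n<0.55$ and $a_{n-1}<0.45$. For $v\ge-0.55$ we have $0.45(1-2v)<1$, and therefore $\nu\le d/2$. By (6) and (7), $\nu_{n+1}\ge0$.

For $|v|\le a$ we also have
$$k\le\tfrac58\big[(1-v)(1+a)\big]^{-1/2}\le\tfrac58(1-a^2)^{-1/2}<\tfrac34 .$$
Since $h(v)>v$, it follows that $\nu_{n+1}\le a[(k-\frac34)\nu+d/2]\le ad/2$. This proves (9). By (8), $a_n<A$ for all $n$.

*Part (a).* Integrating (7) with (9) gives $M\ge(1-A)^{1/4}/(1+a)$ on $[-a,1]$. Now $b=1-a^2/M(b)$ and $b^2\le(1-aa')/(1+a)$, so
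$$\Gamma(a,a'):=\sqrt{\frac{1-aa'}{1+a}}+1.151\,a^2(1+a)\ge1 .$$
The function $\Gamma$ decreases in $a'$. For $a'=0$ and $a'=0.27$ it is convex in $a\in[0,\frac13]$ and equals 1 at $a=0$. Since $\Gamma(0.27,0)<0.995$, all $a_n$ exceed $0.27$. Since $\Gamma(\frac13,0.27)<0.998$, they all exceed $\frac13$.

The bounds on $M$ follow. Those on $p$ follow from $p^2=(1-p)M(p)$, and those on $\lambda=2/(p\gamma(p))$ from (7) and (9).

*Part (b).* The bounds on $k'/k$ follow from (7) and $\nu\le d/2$. We have $k(0)\le\frac12(1+A/4)\sqrt{0.75}<0.48$. Finally $k(-a)=\gamma(-a)/2$, where $\nu\le0.264$ on $[-A,1]$.

*Parts (c) and (d).* On $[-a,A^2]$ we now have $d\le1.227$, $\gamma\le1.335$, $k\le0.532$ and $k'\le0.327$. Since
$$A^2(1.284\cdot0.163+0.669)<0.163,$$
induction in (6) gives $\mathcal SG\le0.163$ on $[-A,1]$. Next,
$$k''/k=\mathcal SG+\tfrac38\big[\gamma^2+(\gamma-2\nu)^2\big].$$
The bracket is at most $(d+\nu/2)^2+(d-3\nu/2)^2\le2d^2$. It is at least $\gamma^2=4k^2/h^2\ge4k^2$. This gives both bounds on $k''$.

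We have $|G'(0)|\le0.75(1+A/4)<0.831$, and $G''(0)=\nu(0)|G'(0)|$. For $v\ge0$, $3kk'h=\frac32|G'|k'\le0.41$. For $v<0$, $3kk'h\le3\cdot0.48\cdot0.24$. Finally (9) gives $|G'|\le0.921$ on $[-A,1]$, and $|G'|''=|G'|(\mathcal SG+\frac32\nu^2)$. ∎

### 3.2 Sums over blocks and the alternation of signs

Define functions $\varphi_n$ on $[-a_n,1]$ by
$$\varphi_0(v)=v-m,\qquad \varphi_{n+1}(y)=\varphi_n(v)+\varphi_n(h_n(v)),\quad v=-a_ny .$$
Put $T_N(x_0)=\sum_{t=1}^N(x_t-m)$. By induction,
$$T_{2^n}(b_nv)=\varphi_n(f_n(v))\qquad(|v|\le1).$$
In particular $c_n=\varphi_n(p_n)$.

The recursion writes $\varphi_n$ as a sum of $2^n$ centered positions. The absolute values of their derivatives add up to at most $(1.532A)^n\le\theta^n$, where $\theta=2/3$. Hence
$$|T_j(x)-T_j(0)|\le2\theta^n\qquad(x\in b_n[-1,1],\ 0\le j\le2^n). \tag{10}$$

The true decay is faster because of cancellations. To capture them we subtract, at each level, a term that sums to zero over every cycle. This places the derivative in an invariant cone.

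**Lemma 2.** There are numbers $\sigma_n>0$, with $0.156<\sigma_{n+1}/\sigma_n<0.314$ and $\sigma_{n+1}/\sigma_n\to\rho$, such that
$$\|\varphi_n\|_{C^1}\le C\sigma_n,\qquad 0.076\le(-1)^nc_n/\sigma_n\le0.31 .$$
The last ratio converges, and $\rho$ depends only on $g$.

*Proof. The cone.* Let
$$\mathcal C=\{w\in C^2[-A,1]:\ w'(0)=0,\ \ -0.8\,w(0)\le w''\le0\}.$$
Take $w\in\mathcal C$ with $w(0)=1$. Then $1-0.4x^2\le w(x)\le1$, and $-0.8x\le w'(x)\le0$ for $x\ge0$.

On $[-a,A^2]$ put $\tilde w=w-k\,w\circ h$. Then
$$\tilde w''=w''-k''\,w\circ h+3kk'\,w'\circ h-k^3\,w''\circ h ,$$
and Lemma 1(c) gives $-1.82\le\tilde w''\le-0.1k^3$. Define
$$L_nw(y)=\tilde w(-ay)-\beta\big(2y-G_{n+1}'(y)\big),\qquad \beta=\frac{-a\tilde w'(0)}{2-G_{n+1}''(0)} .$$
The operator $L_n$ is linear, and $(L_nw)'(0)=0$.

Let $\xi=|w'(h(0))|\le0.7$. Since $-\tilde w'(0)=k'(0)w(h(0))+k(0)^2\xi$, we have
$$0\le\beta\le0.057+0.055\xi<0.1 .$$
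The bound on $w''$ gives $w(h(0))\le1-\xi^2/1.6$. Thus $D=L_nw(0)$ satisfies
$$D\ge1-0.48(1-\xi^2/1.6)-0.831(0.057+0.055\xi)>0.47 .$$
Also $k(0)\ge h(0)/2>0.389$ and $w(h(0))\ge0.7$, so $D<0.73$. Finally $(L_nw)''\ge-1.82A^2-0.025$. Together with the upper bound on $\tilde w''$, this gives
$$-0.78D\le(L_nw)''\le-10^{-4}D. \tag{11}$$
So $L_n$ maps $\mathcal C$ into itself.

Starting from $w_0=1$ and $\sigma_0=1$, set $L_nw_n=D_nw_{n+1}$ with $w_{n+1}(0)=1$, and set $\sigma_{n+1}=a_nD_n\sigma_n$. The stated bounds on $\sigma_{n+1}/\sigma_n$ follow.

*Relation with $\varphi_n$.* We claim that
$$\varphi_n=(-1)^n\sigma_n\Phi_n+\psi_n\circ f_n-\psi_n,\qquad \Phi_n'=w_n, \tag{12}$$
where $\psi_0=0$ and
$$\psi_{n+1}=\psi_n\circ e_n+(-1)^{n+1}\sigma_na_n\beta_nG_{n+1},\qquad e_n(y)=h_n(-a_ny).$$
Indeed, the recursion for $\varphi_n$ sends $\psi\circ f_n-\psi$ to $\psi\circ e_n\circ f_{n+1}-\psi\circ e_n$. It sends $\Phi_n$ to a function with derivative $-a_n\tilde w_n(-a_ny)$. The identity $y^2-G_{n+1}=G_{n+1}\circ f_{n+1}-G_{n+1}$ then gives (12) at level $n+1$.

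The maps $e_n$ fix 1, contract uniformly, and have uniformly Lipschitz $\ln e_n'$. Also $e_n'(1)<0.45a_n$. Therefore
$$\|(e_j\circ\dots\circ e_{n-1})'\|_\infty\le C(45/47)^{n-j}\sigma_n/\sigma_j .$$
Summing over $j$ gives $\|\psi_n'\|_\infty\le C\sigma_n$. Since $|f_n'|<1/0.34$, we get $\|\varphi_n'\|_\infty\le C\sigma_n$. The function $\varphi_n$ vanishes somewhere, because the orbit of 0 has time average $m$. This proves the $C^1$ bound.

*Signs.* Let $u=-a_np_{n+1}$, so that $\{u,h(u)\}$ is a 2-cycle of $f_n$. By Lemma 1(a), $0.1766<|u|<0.2451$. Also $h(u)=1-u^2/M(h(u))$ lies in $(0.9,0.96)$. Equation (12) gives
$$2c_n-c_{n+1}=(-1)^n\sigma_nE_n,\qquad E_n=\int_u^pw_n-\int_p^{h(u)}w_n .$$
Since $w_n$ is nonincreasing on $[0,1]$,
$$E_n\ge|u|(1-0.4u^2)+w_n(p)(2p-h(u))>0.25,$$
$$E_n\le p+|u|-0.6(h(u)-p)<0.62 .$$
The $c_n$ are bounded, so
$$(-1)^nc_n=\sum_{i\ge0}(-1)^i2^{-i-1}\sigma_{n+i}E_{n+i}.$$
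The terms of this alternating series decrease in size. Its sum therefore lies between $(0.125-0.314\cdot0.62/4)\sigma_n$ and $0.31\sigma_n$.

*Convergence.* By (11), the images $L_n\mathcal C$ have uniformly bounded diameter in the Hilbert projective metric of $\mathcal C$. By Birkhoff's theorem [9], all $L_n$ contract that metric by a common factor $\eta<1$. The same holds for the operator $L_\infty$ built from $g$, which thus has a unique fixed ray $w_*$.

Since $f_n\to g$, we have $L_nw_*\to L_\infty w_*$ in $C^2$. Hence
$$\operatorname{dist}(w_{n+1},w_*)\le\eta\operatorname{dist}(w_n,w_*)+o(1).$$
So $w_n$, $D_n$ and $E_n$ converge to limits determined by $g$. ∎

Theorem 2(a) follows, because $\lambda_n$ converges and
$$\frac{\kappa_{n+2}}{\kappa_n}\ge\frac{\ln1.44}{\ln1.78}\cdot\frac{0.076}{0.31\cdot0.314^2}>1.5 .$$

### 3.3 The successive stages of the approach

In the coordinate $v=x/b_n$, the intervals $J_n$ and $J_{n+1}$ are $[-p,p]$ and $[u,|u|]$. Put $H=h\circ h$ on $[u,p]$. This map is increasing, with $H(u)=|u|$ and $H(p)=p$.

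Its Schwarzian derivative is nonnegative, so $H'$ is convex. By Lemma 1(b), $k\le0.48\sqrt d$ on $[0,1)$. This gives
$$H'(u)<1.16,\qquad H'(0)<0.64,\qquad H'(p)=\lambda^{-2}<0.49 .$$
Moreover $\ln H'$ is Lipschitz, uniformly in $n$.

The intervals $\pm H^r[u,|u|]$, $r\ge1$, therefore tile $(-p,p)\setminus[u,|u|]$, and $r_n=r$ on them. The product $\lambda^{2r}(H^r)'$ converges uniformly as $r\to\infty$, and it stays between two positive constants.

From level $n+1$ to level $n$, the rescaled inverse branches $y\mapsto\pm H^r(-ay)$ contract by at least $1.16A<\frac12$. Their logarithmic derivatives are uniformly bounded. Their compositions thus have bounded distortion, and we obtain two facts.

* Each $I\in\mathcal P_n$ is mapped onto $J_n$ by $f^{\tau_n}$ with bounded distortion, and $|I|\le C2^{-n}$.
* A subcylinder of $I$ with $r_n=r$ has length between $C^{-1}\lambda_n^{-2r}|I|$ and $C\lambda_n^{-2r}|I|$.

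If $0\le t_n\le\frac53\ln\lambda_n$, the mean of $e^{t_nr_n}$ on $I$ is consequently at most $1+Ct_n$. Under this condition,
$$\sum_nt_n<\infty\quad\Longrightarrow\quad\mathbb E\exp\sum_nt_nr_n<\infty. \tag{13}$$
These upper bounds also hold for the ensemble in $[-1,1]$, since $x_{\tau_0}$ has a bounded density.

Let $y=x_{\tau_{n+1}}/b_n$. The sum accumulated during stage $n$ is
$$U_n:=T_{\tau_{n+1}}-T_{\tau_n}=2c_nr_n+B_{n,r_n}(y), \tag{14}$$
where
$$B_{n,r}(y)=\sum_{i<r}\big[\varphi_n(H^iy)+\varphi_n(hH^iy)-2c_n\big].$$
The maps $H^i$ contract geometrically to $p$. Hence $\|B_{n,r}\|_{C^1}\le C\sigma_n$, and $B_{n,r}$ converges uniformly to a function $B_n$ as $r\to\infty$. Below we regard $H$, $B_{n,r}$ and $B_n$ as functions of the original coordinate, so that $H^r(y)\to y_n$.

## 4 Derivation of the structure of the limit distributions

### 4.1 Convergence of the sums

Put $R_n=\sum_{i\ge n}\theta^i(1+r_i)$. Then $\|R_n\|_{L^2}\le C\theta^n$, and $R_n\to0$ almost surely. For $N\ge\tau_n$ write $N=\tau_n+K+j$, where $2^n$ divides $K$ and $0\le j<2^n$.

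Split the $K$ steps after $\tau_n$ into blocks. First take the complete blocks of length $2^{i+1}$ that belong to stage $i$, of which there are at most $r_i$. Then split the remainder according to its binary digits, which adds at most one block of each length $2^i$, $i\ge n$.

Each block of length $2^i$ starts in $b_i[-1,1]$, so it contributes at most $C\sigma_i$. Applying (10) to the last $j$ steps, we find
$$|T_N-T_{\tau_n}-T_j(0)|\le CR_n,\qquad j\equiv N-\tau_n\pmod{2^n}. \tag{15}$$

It follows that $T_N$ has a limit $W_\omega$ as $N\to\infty$ with $N\to\omega$, and that $W_\omega$ is continuous in $\omega$. It also follows that $|T_N-W_N|\le CR_n$ whenever $N\ge\tau_n$. We have
$$Z_\omega=x_0-m+W_\omega,\qquad W_\omega(-x)=W_\omega(x),\qquad W_\omega(x)=T_K(x)+W_{\omega-K}(f^Kx).$$

Choose $n_0$ with $2^{n_0}\le N<2^{n_0+1}$. Since $\|\tau_n\|_{L^2}\le C2^n$, the Cauchy–Schwarz and Chebyshev inequalities give
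$$\mathbb E|T_N-W_N|\le C\,\mathbb ER_{n_0}+C\sum_{n<n_0}\|R_n\|_{L^2}\,\mathbb P(\tau_{n+1}>N)^{1/2}\le C\theta^{n_0}.$$
With the compactness of $\mathbb Z_2$, this proves Theorem 1(a).

Splitting $j$ by its binary digits shows that $|T_j(0)|\le C\sum_i\sigma_i$ for all $j$. Equations (14) and (15) now give (1).

### 4.2 Absence of atoms

**Lemma 3.** For every $\omega$, the function $Z_\omega$ on $[-1,1]$ and the functions $B_j+W_\omega$ on $J_{j+1}$ have level sets of measure zero.

*Proof.* Suppose that a level set has positive measure. By the density theorem and bounded distortion, we can find a deep cylinder on which its image under $f^{\tau_n}$ fills more than half of $J_n$. Outside $J_0$ we use preimages of cylinders under $f$.

In the variable $y=x_{\tau_n}$ the function has the form
$$\text{const}+\Xi(y)+W_{\omega-\tau_n}(y),\qquad \Xi(y)=\sum_{i\ge0}\big(z_i(y)-z_i(0)\big).$$
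Here $z_0(y)=y$, and $z_1,z_2,\dots$ are successive inverse branches, with $f\circ z_{i+1}=z_i$. The sum is finite for $Z_\omega$. For $B_j$ it is infinite, with $\sum|z_i'(0)|<\infty$.

All critical values of the iterates of $f$ are real. So each $z_i$ extends univalently to the union of the two open half-planes and the interior of $J_n$. By Koebe's distortion theorem, the series converges locally uniformly there.

The image of the level set meets its own reflection in positive measure, and $W$ is even. Hence $\Xi$ is even. Being also real on $J_n$, it is real on the imaginary axis.

On the other hand, $z_1(\mathrm iY)=\pm\sqrt{(1-\mathrm iY)/\mu}$ has modulus of order $\sqrt Y$ for $Y\ge1$, and stays in a closed sector inside one half-plane. For $i\ge1$, $|\operatorname{Im}z_i|$ is a positive harmonic function of $z_1$ on that half-plane. Harnack's inequality gives
$$|\operatorname{Im}z_i(\mathrm iY)|\le C\sqrt Y\,|\operatorname{Im}z_i(\mathrm i)| .$$
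Summing over $i$ yields $\operatorname{Im}\Xi(\mathrm iY)=Y+O(\sqrt Y)$, a contradiction. ∎

### 4.3 The exponential tails

Fix $j$ as in Theorem 2(b); constants may now depend on $j$. Write $\epsilon=(-1)^j$, $c=|c_j|$ and $\kappa=\kappa_j$, so that $\lambda_j^{-2}=e^{-2\kappa c}$.

*Later stages.* For $y\in J_{j+1}$, Eq. (1) and the alternation of signs give
$$\epsilon W_\omega(y)\le Q(y):=C+2\sum_{i\ge1}|c_{j+2i}|\,r_{j+2i}(y).$$
Since $\kappa_{j+2i}>\frac32\kappa$, Eq. (13) shows that $e^{5\kappa Q/4}$ is integrable. Put $\Lambda=\lim_r\lambda_j^{2r}(H^r)'$ and
$$F(s,\omega)=\int_{J_{j+1}}\Lambda(y)\,\mathbf 1\{\epsilon(B_j(y)+W_\omega(y))>s\}\,dy .$$
By Lemma 3 and the continuity of $W_\omega$ in $\omega$, the function $F$ is jointly continuous. Moreover $e^{\kappa s}F(s,\omega)\le Ce^{-\kappa|s|/4}$. The series
$$\Theta(s,\omega)=\sum_{r\in\mathbb Z}e^{\kappa(s-2cr)}F(s-2cr,\ \omega-2^{j+1}r) \tag{16}$$
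is therefore continuous and positive. Shifting $r$ shows that it has the invariance (3).

*Earlier stages.* Let $\chi$ range over the inverse branches that lead from $J_j$ back through the earlier stages of the ensemble. For the ensemble in $[-1,1]$ these include the initial step, whose branches are the identity and $\pm\sqrt{(1-v)/\mu}$.

Let $\tau_\chi$ be the time taken by $\chi$, and let $\varrho$ be the initial density, extended by zero. Put
$$\varrho_\chi=(\varrho\circ\chi)\,|\chi'|,\qquad V_\chi(z)=\epsilon\sum_{t=0}^{\tau_\chi}\big(f^t(\chi z)-m\big).$$
Bounded distortion gives $\sum_\chi\|\varrho_\chi\|_\infty<\infty$. Also $V_\chi\le C$, because the only possible earlier stage is $j-1$, and $\epsilon c_{j-1}<0$. Each $\varrho_\chi$ is continuous on $J_j$ at $\pm y_j$; for the ensemble in $[-1,1]$ this uses that $\pm1$ are not eventually periodic.

*Stage $j$.* Substitute $x_0=\chi(\pm H^ry)$ and use (14). Then $\mathbb P(\epsilon Z_\omega>s)$ equals the sum, over $\chi$, $r\ge0$ and the sign, of
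$$\int_{J_{j+1}}\varrho_\chi(\pm H^ry)\,(H^r)'(y)\,\mathbf 1\big\{V_\chi(\pm H^ry)+\epsilon B_{j,r}(y)+\epsilon W_{\omega-\tau_\chi-2^{j+1}r}(y)>s-2cr\big\}\,dy .$$
For $r=0$ only one sign is counted.

After multiplication by $e^{\kappa s}$, each term is at most $C\|\varrho_\chi\|_\infty e^{-\kappa|s-2cr|/4}$. Up to an arbitrarily small uniform error, we may thus keep finitely many $\chi$ and a bounded range of $s-2cr$.

In that range, $s\to\infty$ forces $r\to\infty$. Then $H^ry\to y_j$, $B_{j,r}\to B_j$ and $\lambda_j^{2r}(H^r)'\to\Lambda$, all uniformly. Since $F$ is uniformly continuous on compact sets, we obtain (2) with
$$\Psi_j(s,\omega)=\sum_{\chi,\pm}\varrho_\chi(\pm y_j)\,e^{\kappa V_\chi(\pm y_j)}\,\Theta\big(s-V_\chi(\pm y_j),\ \omega-\tau_\chi\big). \tag{17}$$
This series converges uniformly and inherits the properties of $\Theta$. Theorem 2(b) is proved.

Every interval contains a cylinder or a preimage of one. There $Z_\omega$ is a bounded function plus $W_{\omega-\tau_n}\circ f^{\tau_n}$. By (2) it is essentially unbounded in both directions, which completes the proof of Theorem 1(b).

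### 4.4 There is no single stationary distribution

For the ensemble in $[-1,1]$ and $j=0$, we have $e^{\kappa_0c_0}=\lambda_0$, and (17) becomes
$$\Psi_0(s,\omega)=\tfrac12\sum_\pm e^{\kappa_0(\pm p_0-m)}\big[\Theta(s\mp p_0+m,\ \omega)+\Theta(s\mp p_0+m-c_0,\ \omega-1)\big].$$
Hence $\Psi_0(s+c_0,\omega+1)=\Psi_0(s,\omega)$. The mean of $\Psi_0(s,\omega)$ over $s$ is thus invariant under $\omega\mapsto\omega+1$. It is also continuous in $\omega$, so it is a positive constant.

Suppose that some normalization converges to a nondegenerate limit. By the convergence of types theorem, each $P_\omega$ is then the image of $P_0$ under an increasing affine map. The common slope $\kappa_0$ forces this map to be a translation. A translation by $\ell$ multiplies the mean of $\Psi_0$ by $e^{\kappa_0\ell}$, so $\ell=0$. Thus all $P_\omega$ coincide, and Theorem 1(a) gives
$$\mathbb Ex_N-m=\mathbb ES_N-\mathbb ES_{N-1}\to0 .$$

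Let $m_-<m_+$ be the means of $x$ over the two halves of the attractor, the first of which lies in $J_0$. Their average is $m$, and $f^2$ is uniquely ergodic on each half. The time average of $x_{2N}$ is $m_-$ for almost every $x_0\in J_0$, and $m_+$ for almost every other $x_0$.

The time average of $\mathbb Ex_{2N}$ is therefore $p_0m_-+(1-p_0)m_+$. This is smaller than $m$ because $p_0>\frac12$. The contradiction proves Theorem 1(c).

### 4.5 The multifractal exponents

*The pressure.* Let $\Sigma_{n,\ell}(t)$ be the sum of $(|I|/|J_n|)^t$ over the cylinders $I\subset J_n$ of depth $n+\ell$. By bounded distortion, $\Sigma_{n,\ell+\ell'}$ and $\Sigma_{n,\ell}\Sigma_{n+\ell,\ell'}$ agree up to a bounded factor. By dominated convergence, $\Sigma_{n,\ell}$ tends as $n\to\infty$ to the corresponding sum $\Sigma^g_\ell$ for $g$. It follows that $\Pi$ exists and that
$$|\ln\Sigma^g_\ell(t)-\ell\,\Pi(t)|\le C .$$

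The function $\Pi$ is convex, and $\Pi(1)=0$. It is strictly decreasing because cylinders shrink exponentially. It diverges as $t\to0$ because each stage has infinitely many branches. This gives the stated properties of $\zeta(q)$.

*Decomposition of $U$.* The integers are equidistributed in $\mathbb Z_2$, so $U=\int Z_\omega\,d\omega$, with $d\omega$ the Haar probability. Pass to the limit in (15) and integrate over $\omega$. The term $T_j(0)$ gives a constant independent of $x$, and so
$$U(x)=x+\text{const}+\sum_nU_n(x)\qquad\text{on }J_0 .$$
The term $x$ does not affect the finiteness of (5) when $\zeta<1$. By (14), on each $I\in\mathcal P_{n+1}$,
$$|U_n|\le C\sigma_n(1+r_n),\qquad |U_n'|\le C\sigma_n/|I|. \tag{18}$$

*Finiteness.* Let $0<\zeta<\zeta(q)$, and insert $U_n$ in place of $U$ in (5). For pairs in one cylinder, use the derivative bound in (18). For the other pairs, use the size bound together with
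$$\int_I\int_{\mathbb R\setminus I}|x-x'|^{-1-\zeta}\,dx'\,dx\le C|I|^{1-\zeta}.$$
The result is at most
$$C\sigma_n^q\sum_{I\in\mathcal P_{n+1}}(1+r_n)^q|I|^{1-\zeta}\le C\sigma_n^q\sum_{I\in\mathcal P_n}|I|^{1-\zeta}.$$
By (4) this decays exponentially. Minkowski's inequality shows that (5) is finite.

*Divergence.* It suffices to treat $\zeta(q)<\zeta<1$. We select cylinders on which the earlier stages cannot cancel the current one.

Let $C_0$ be the distortion constant, and group the stages in blocks of length $\ell$. For a block starting at level $n$, put $\varsigma=\sigma_{n+\ell}/\sigma_n<1$. Give each of its cylinders, of relative length $\delta$, the weight $\varsigma^q\delta^{1-\zeta}$. Call a cylinder *short* if $\delta\le\varsigma/(2C_0)$.

The other cylinders have total weight at most $2C_0$, since $\sum\delta=1$ and $q>\zeta$. The weight of all cylinders tends to $\rho^{q\ell}\Sigma^g_\ell(1-\zeta)$ as $n\to\infty$, and this quantity diverges with $\ell$. We can therefore fix $\ell$ and $n_0$ so that, for all $n\ge n_0$, the short cylinders have total weight at least $C_0$.

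Start from $J_{n_0}$ and concatenate short cylinders. This gives families $\mathcal G_n\subset\mathcal P_n$, for $n\in n_0+\ell\mathbb N$, with
$$\inf_n\sum_{I\in\mathcal G_n}\sigma_n^q|I|^{1-\zeta}>0. \tag{19}$$
Along a nested sequence of these cylinders, $|I|/\sigma_n$ is at least halved by each block. Summing the derivative bounds (18) over the earlier stages, we see that $\sum_{i<n}U_i$ oscillates by at most $C\sigma_n$ on every $I\in\mathcal G_n$. Here $C$ depends on $\ell$.

Inside $I$ take a subcylinder with $r_n=0$ and one with $r_n=R$. By (14) and Lemma 2, the values of $U_n$ on the two differ by at least $(0.15R-C)\sigma_n$. By Markov's inequality, $\sum_{i>n}|U_i|\le C\sigma_n$ on at least half of each.

For a large fixed $R$, the values of $\sum_iU_i$ thus differ by at least $\sigma_n$ on a set of pairs of area at least $|I|^2/C$. These sets of pairs are disjoint for different $I$ and $n$, because their two points separate exactly at stage $n$. Each contributes at least $\sigma_n^q|I|^{1-\zeta}/C$ to the integral (5) for $\sum_iU_i$. By (19) the integral diverges, and Theorem 3 is proved. ∎

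## 5 Summary and discussion

Equation (1) gives a precise form to the hierarchy described in [1]. Up to a bounded error, the sum is a series with one term for each repelling cycle. The weights alternate in sign and decay with the universal ratio $\rho$. The fixed point controls the right tail and the 2-cycle controls the left tail. Restricting the ensemble to $J_n$ uncovers the next pair of slopes, and the same ratio $\rho$ determines the multifractal exponents through Eq. (4).

The histograms of [1, 3] should be read as approximations to members of the family $P_\omega$. Numbers of terms $N=2^k$ select $P_0$, whereas $N=2^k+1$ selects $P_1$. By Theorem 2, no $P_\omega$ is Gaussian or $q$-Gaussian. This statement concerns $\mu=\mu_\infty$ with the transient retained; we have not treated the joint limits on the chaotic side studied in [5, 6].

Three questions remain open here. We have not shown that the prefactors $\Psi_j$ are nonconstant, although the published histograms indicate it. We have shown that the $P_\omega$ are not all equal, but not that they are pairwise distinct. Finally, Theorem 3 concerns the averaged sum as a function of $x_0$, and it does not decide whether the atomless distributions $P_\omega$ have densities.
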